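\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title{A short proof of the dynamical characterisation of cubic surfaces of Markov type}
\author{Claude}
\date{Autonomous unpublished manuscript}

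\begin{abstract}
  Abboud proved that the algebraic torus and the smooth cubic surfaces of Markov type are the only smooth affine
  surfaces with a cycle of rational curves at infinity and a non-elementary automorphism group. We give a short proof,
  valid in every characteristic. It replaces the dynamics on spaces of valuations by the fact that non-trivial elements
  of $\PSL_2(\Z)$ have cyclic centralisers. We also shorten the proof of his theorem on the endomorphisms of these cubic
  surfaces.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $X_0$ is an irreducible smooth affine surface over an algebraically closed field $K$ of any characteristic.
By a \emph{completion} we mean a smooth projective surface $X$ together with an open embedding $X_0 \hookrightarrow X$,
and we write $\Delta_X$ for the reduced divisor $X \setminus X_0$. The completion is \emph{cyclic} if $\Delta_X$ has
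simple normal crossings, its components are rational and its dual graph is a cycle. We always take cycles of length at
least $3$, which can be arranged by blowing up nodes.

An automorphism $f$ of $X_0$ is \emph{loxodromic} when its dynamical degree
\[
  \lambda(f) = \lim_{n \to \infty} \big( (f^n)^* H \cdot H \big)^{1/n}
\]
exceeds $1$, where $H$ is any ample divisor on any completion. The group $\Aut(X_0)$ is \emph{non-elementary} when it has
loxodromic elements $f,g$ such that $f^a \neq g^b$ for all non-zero integers $a,b$.

There are two classical examples with a cyclic completion and a non-elementary group. One is the torus $\G_m^2$. The
other is obtained by removing a triangle of lines from a smooth cubic surface in $\PP^3$. It is called a smooth
\emph{cubic affine surface of Markov type}, and its automorphisms were described by \`El'-Huti \cite{ElH74}. The aim of
this note is to give a simple proof of the following theorem of Abboud.

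\begin{bigthm}[\cite{Abb25}]\label{thm:A}
  Suppose that $X_0$ has a cyclic completion and that $\Aut(X_0)$ is non-elementary. Then exactly one of the following
  holds.
  \begin{enumerate}
    \item $X_0 \simeq \G_m^2$.
    \item $X_0$ is a smooth cubic affine surface of Markov type.
  \end{enumerate}
  The first case occurs if and only if $K[X_0]^\times \neq K^\times$.
\end{bigthm}

The proof in \cite{Abb25} works with Picard--Manin spaces and the space of valuations at infinity. It takes from
\cite{Abb23} the rationality of $X_0$, a characterisation of the torus by its quasi-Albanese variety, and the theory of
eigenvaluations. It takes from \cite{Abb24} the theorem that, outside the torus, loxodromic automorphisms sharing an
eigenvaluation have a common iterate. It also uses the logarithmic Kodaira dimension and Gizatullin's work on minimal
completions. We need none of these. Our inputs are classical facts on projective surfaces and algebraic groups, which are
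stated where they are used.

\subsection{Idea of the proof}

Let $(E_i)_{i \in \Z}$ be the periodic sequence of curves met by going round the cycle. As for a toric surface, the
recurrence $v_{i-1} + v_{i+1} = -(E_i^2)\, v_i$ produces vectors of $\Z^2$ turning around the origin. After one period
they have been transformed by a matrix $M \in \SL_2(\Z)$, and orientation-preserving automorphisms of $X_0$ give matrices
that commute with $M$. If $M \neq \pm I$, its centraliser is too small to accommodate two independent loxodromic
automorphisms. If $M = \pm I$, Euclid's algorithm turns the boundary into a cycle of $(-1)$-curves. This cycle is then a
triangle on a cubic surface or the hexagon on the del Pezzo surface of degree $6$.

The vectors $v_i$ and the matrix $M$ are the developing map and the monodromy of the integral affine structure of Gross,
Hacking and Keel \cite{GHK15}. Mandel \cite{Man19} used them to classify log Calabi--Yau surfaces and to describe the
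action of their cluster modular groups. For surfaces already known to have a triangle of $(-1)$-curves at infinity,
Chunaev, Perepechko and Shunin \cite{CPS26} label boundary curves by vectors of $\Z^2$ and obtain a homomorphism
$\Aut(X_0) \to \PGL_2(\Z)$. Our Proposition~\ref{prop:equivariance} is the analogue for an arbitrary cycle. What we add
is that this construction, which does not require $X$ to be rational or $\Delta_X$ to be anticanonical, leads directly to
Theorem~\ref{thm:A}. The last step, recognising the cubic from its anticanonical embedding, is as in \cite{Abb25}.

\subsection{Endomorphisms of surfaces of Markov type}

The second theorem of \cite{Abb25} also has a short proof. We give it in Section~\ref{sec:endo}, which is not needed for
Theorem~\ref{thm:A}.

\begin{bigthm}[\cite{Abb25}]\label{thm:B}
  Over a field of characteristic zero, every dominant endomorphism of a smooth cubic affine surface of Markov type is an
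  automorphism.
\end{bigthm}

\section{A lemma on cycles of \texorpdfstring{$(-1)$}{(-1)}-curves}\label{sec:lemma}

We use two facts about a smooth projective surface $X$, both valid in every characteristic. If no positive multiple of
$K_X$ is effective, then $X$ is birational to $B \times \PP^1$ for a smooth projective curve $B$
\cite[Chapter~13]{Bad01}. If $-K_X$ is ample, then $K_X^2 \leq 9$; moreover $X$ is $\PP^2$ when $K_X^2 = 9$, it is the
blow-up of $\PP^2$ at three non-collinear points when $K_X^2 = 6$, and $|-K_X|$ embeds it as a cubic in $\PP^3$ when
$K_X^2 = 3$ \cite[\S III.3]{Kol96}.

\begin{lemma}\label{lem:delpezzo}
  Let $X$ be a cyclic completion of $X_0$ whose boundary consists of $3k$ curves, all of self-intersection $-1$. Then one
  of the following holds.
  \begin{enumerate}
    \item $k = 2$ and $X_0 \simeq \G_m^2$.
    \item $k = 1$, $X$ is a smooth cubic surface, $\Delta_X$ is a triangle of lines and $K[X_0]^\times = K^\times$.
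  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $\Delta = \Delta_X = \sum E_i$. Then $\Delta \cdot E_i = 1$ and $\Delta^2 = 3k$. Every other curve meets $\Delta$
  because $X_0$ is affine, so $\Delta$ is ample by the Nakai--Moishezon criterion. Adjunction gives $K_X \cdot E_i = -1$.
  Hence $K_X \cdot \Delta < 0$ and $(K_X + \Delta) \cdot \Delta = 0$.

  By the first of these relations, $X$ is birational to some $B \times \PP^1$. If $B$ had positive genus, the projection
  $X \dashrightarrow B$ would be a morphism contracting every $E_i$, and a general fibre would miss $\Delta$. So $X$ is
  rational. Since $h^2(K_X + \Delta) = h^0(-\Delta) = 0$, Riemann--Roch gives
  \[
    h^0(K_X + \Delta) \geq 1 + \tfrac12 (K_X + \Delta) \cdot \Delta = 1 .
  \]
  An effective divisor orthogonal to an ample one is zero. Thus $-K_X \sim \Delta$ is ample and $K_X^2 = 3k$.

  As $\PP^2$ has no $(-1)$-curve, $k \leq 2$. If $k = 2$, then $X$ is the blow-up of the three coordinate points of
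  $\PP^2$. It has exactly six $(-1)$-curves, and their complement is $\G_m^2$. If $k = 1$, then $X$ is a cubic and the
  $E_i$ are lines. In this case the divisor $a_1E_1 + a_2E_2 + a_3E_3$ of a unit of $K[X_0]$ is orthogonal to each $E_i$,
  that is, $2a_i = a_1 + a_2 + a_3$ for all $i$. So the $a_i$ vanish and the unit is constant.
\end{proof}

\section{Cyclic completions and automorphisms}\label{sec:cyclic}

From now on $X_0$ is assumed to have a cyclic completion.

\subsection{Curves at infinity}

A completion $Y$ \emph{dominates} $X$ if the identity of $X_0$ extends to a morphism $Y \to X$. The following lemma is
well known; compare \cite[\S 8]{CC19}.

\begin{lemma}\label{lem:nodes}
  If a cyclic completion dominates another one, it is obtained from it by successive blow-ups of nodes of the boundary.
  Any two cyclic completions $X, X'$ are dominated by a cyclic completion.
\end{lemma}

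\begin{proof}
  A completion $Z$ dominating $X$ is obtained by successive blow-ups of boundary points. Each of them subdivides an edge
  of the dual graph or attaches a leaf. So the dual graph of $\Delta_Z$ contains a unique cycle, and the components of
  $\Delta_X$ lie on it. An exceptional curve lies on this cycle exactly when it was created by blowing up a node of the
  cycle. This proves the first claim.

  Now take $Z$ dominating both $X$ and $X'$, with the least possible Picard number. Suppose that $Z$ is not cyclic, and
  let $E$ be the last curve created off the cycle in the sequence of blow-ups $Z \to X$. The later centres are nodes of
  the cycle, so they are not on $E$, and $E$ is a $(-1)$-curve of $Z$. Being off the cycle, $E$ is contracted in both $X$
  and $X'$. Both morphisms therefore factor through the contraction of $E$, which contradicts minimality.
\end{proof}

Let $\cD$ be the set of boundary components of all cyclic completions, two curves being identified when they define the
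same valuation of $K(X_0)$. By Lemma~\ref{lem:nodes}, starting from any cyclic completion, we can make any finite subset
of $\cD$ appear by blowing up nodes.

For $f \in \Aut(X_0)$ and a completion $Y$, let $f(Y)$ be the completion obtained by precomposing the embedding
$X_0 \hookrightarrow Y$ with $f^{-1}$. Then $f$ extends to an isomorphism $Y \to f(Y)$. In this way $\Aut(X_0)$ acts on
$\cD$. We denote by $N$ the kernel of this action.

Blowing up a node only subdivides the cycle. So by Lemma~\ref{lem:nodes} an orientation of one boundary cycle orients all
of them compatibly. We fix such an orientation. Each automorphism either preserves it or reverses it.

\subsection{The kernel of the action}

We first recall why a loxodromic map preserves no fibration. Over $\C$ this is part of \cite{DF01}.

\begin{lemma}\label{lem:fibration}
  Let $f \in \Aut(X_0)$ and let $\phi : X_0 \dashrightarrow B$ be a non-constant rational map to a smooth projective
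  curve. If $\phi \circ f = \sigma \circ \phi$ for some $\sigma \in \Aut(B)$, then $f$ is not loxodromic.
\end{lemma}

\begin{proof}
  Let $H$ be ample on a completion $X$ and put $d_j = (f^j)^*H \cdot H$. Given $n$, choose a birational morphism
  $\pi : Z \to X$, with $Z$ smooth and projective, such that $\phi \circ \pi$ and $\pi_j = f^j \circ \pi$ are morphisms
  for $0 \leq j \leq n$. The classes $H_j = \pi_j^* H$ satisfy $H_i \cdot H_j = d_{|i-j|}$. A general fibre $F$ of
  $\phi \circ \pi$ is pushed forward by each $\pi_j$ to a general fibre of $\phi$, so $H_j \cdot F$ does not depend on
  $j$. By the Hodge index theorem, $\sqrt{-D^2}$ is a seminorm on $F^\perp$. The triangle inequality applied to
  $H_n - H_0 = \sum (H_{j+1} - H_j)$ gives $d_n - d_0 \leq n^2 (d_1 - d_0)$.
\end{proof}

The next proof uses four classical facts, all valid in every characteristic.
\begin{itemize}
  \item[(a)] The boundary of a completion of $X_0$ supports an ample divisor \cite{Goo69}.
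  \item[(b)] An affine surface with a non-trivial $\G_a$-action has an open subset $C \times \A^1$, where $C$ is a curve
    \cite[\S 2]{CML05}.
  \item[(c)] A connected linear algebraic group that does not contain $\G_a$ is a torus \cite[\S\S 10--11]{Bor91}.
  \item[(d)] For an algebraic group acting on an irreducible variety, the transcendence degree of the field of invariant
    rational functions is the codimension of a general orbit \cite{Ros56}.
\end{itemize}
Its first half is close to a theorem of Perepechko and Zaidenberg \cite{PZ22}: in characteristic zero, the identity
component of the automorphism group of a normal affine surface without $\G_a$-actions is a torus.

\begin{prop}\label{prop:kernel}
  If $X_0$ has a loxodromic automorphism $f$, then $N$ is finite or $X_0 \simeq \G_m^2$.
\end{prop}

\begin{proof}
  Let $X$ be a cyclic completion. If $h \in N$, neither $h$ nor $h^{-1}$ contracts a curve of $X$, so $h \in \Aut(X)$.
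  Conversely, an automorphism of $X$ that preserves each component of $\Delta_X$ fixes each node, and its lift to the
  blow-up of a node again preserves each boundary component. So $N$ is the group of all such automorphisms. By (a) it
  preserves a very ample divisor, hence it is a linear algebraic group.

  Suppose that $N$ contains $\G_a$. By (b), $X_0$ has an open subset $U \simeq C \times \A^1$. The complement of $U$ in
  $\overline{C} \times \PP^1$ is a tree of curves. It remains a tree after the blow-ups outside $U$ that turn the
  birational map to $X$ into a morphism. But it then contains the preimage of $\Delta_X$, which contains a cycle. This is
  absurd, so by (c) the identity component $T$ of $N$ is a torus.

  If $T$ is trivial, then $N$ is finite. If $T$ has a dense orbit, then $X$ is a toric surface, and its invariant curves
  form a single cycle with complement $\G_m^2$. The invariant cycle $\Delta_X$ must be the whole of it, so
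  $X_0 \simeq \G_m^2$. In the remaining case the general orbits of $N$ are curves, and by (d) $K(X_0)^N$ is the function
  field of a curve. Since $N$ is normal in $\Aut(X_0)$, $f$ induces an automorphism of this field. This contradicts
  Lemma~\ref{lem:fibration}.
\end{proof}

\section{Fans and monodromy}\label{sec:fans}

\subsection{Definitions}

Let $P$ be the universal cover of $\R^2 \setminus \{0\}$. Its elements are non-zero vectors with a chosen argument in
$\R$. Linear relations between them always refer to the underlying vectors. Let $\Gamma$ be the group of all lifts to $P$
of elements of $\SL_2(\Z)$, and let $\tau \in \Gamma$ be the half-turn, which adds $\pi$ to arguments. Elements of
$\Gamma$ preserve the order of arguments, and $\tau u$ is the first lift of $-u$ after $u$. So $\tau$ is central, and
\[
  \Gamma / \langle \tau \rangle = \PSL_2(\Z).
\]
A pair $(u,w)$ in $P$ is a \emph{basis} if the underlying vectors form a basis of $\Z^2$ and
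$0 < \arg w - \arg u < \pi$. We then give $u + w$ the argument lying between those of $u$ and $w$. The group $\Gamma$ acts
simply transitively on bases.

\begin{dfn}
  Let $X$ be a cyclic completion with $r$ boundary components. Enumerate them as an $r$-periodic sequence
  $(E_i)_{i \in \Z}$ following the orientation. A \emph{fan} of $X$ is a sequence $(v_i)_{i \in \Z}$ in $P$ such that, for
  all $i$, the pair $(v_i, v_{i+1})$ is a basis and
  \begin{equation}\label{eq:fan}
    v_{i-1} + v_{i+1} = -(E_i^2)\, v_i .
  \end{equation}
\end{dfn}

Relation \eqref{eq:fan} implies $\det(v_{i-1}, v_i) = \det(v_i, v_{i+1})$, so every basis $(v_0, v_1)$ extends to a unique
fan. Hence, for a given enumeration, any two fans differ by a unique element of $\Gamma$. In particular each fan has a
\emph{monodromy} $\mu \in \Gamma$, defined by
\[
  v_{i+r} = \mu v_i \qquad (i \in \Z).
\]
The arguments of the $v_i$ increase strictly, so the $v_i$ are distinct and $\mu$ has infinite order.

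Blowing up $E_i \cap E_{i+1}$ inserts a $(-1)$-curve and lowers $E_i^2$ and $E_{i+1}^2$ by one. By \eqref{eq:fan},
inserting $v_j + v_{j+1}$ for all $j \equiv i \pmod r$ gives a fan of the new completion. Conversely, if $E_i^2 = -1$ and
$r > 3$, deleting the $v_j$ with $j \equiv i \pmod r$ gives a fan of the contraction of $E_i$. Neither operation changes
$\mu$.

We now fix a cyclic completion $X$ and a fan of $X$, with monodromy $\mu$. Every cyclic completion dominating $X$ inherits
a fan by insertions. The order of the blow-ups does not matter, since insertions at distinct nodes commute. Each boundary
curve corresponds to one $\mu$-orbit in the inherited fan, and this defines a map
\[
  v : \cD \longrightarrow P / \langle \mu \rangle .
\]
It is injective, because any two elements of $\cD$ appear on a common cyclic completion dominating $X$.

\subsection{The action of automorphisms}

The centraliser of $\mu$ in $\Gamma$ acts on $P/\langle \mu \rangle$.

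\begin{prop}\label{prop:equivariance}
  If $f \in \Aut(X_0)$ preserves the orientation, there is $\gamma_f \in \Gamma$ commuting with $\mu$ such that
  $v(f(E)) = \gamma_f\, v(E)$ for every $E \in \cD$.
\end{prop}

\begin{proof}
  Choose a cyclic completion $Y$ dominating $X$ and $f^{-1}(X)$. Then $Y$ and $f(Y)$ both dominate $X$. Enumerate their
  boundaries as $(E_i)$ and $(f(E_i))$, and index their inherited fans $(v_i)$ and $(v_i')$ accordingly. Since
  $f : Y \to f(Y)$ is an isomorphism, the two sequences satisfy the same recurrence \eqref{eq:fan}. So there is
  $\gamma_f \in \Gamma$ with $v_i' = \gamma_f v_i$ for all $i$. Both fans have monodromy $\mu$, hence
  $\gamma_f \mu \gamma_f^{-1} = \mu$.

  The formula thus holds for the components of $\Delta_Y$. As $\gamma_f(u + w) = \gamma_f u + \gamma_f w$ for every basis
  $(u,w)$, the element $\gamma_f$ still carries one fan to the other after we blow up corresponding nodes of $Y$ and
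  $f(Y)$. Every $E \in \cD$ appears after finitely many such steps.
\end{proof}

\subsection{Central monodromy}

The next argument is the usual factorisation of birational maps between toric surfaces (see \cite[Chapter~2]{Ful93}),
carried out in $P$.

\begin{prop}\label{prop:central}
  If $\mu = \tau^k$, then $X_0$ has a cyclic completion whose boundary consists of $3k$ curves, all of self-intersection
  $-1$.
\end{prop}

\begin{proof}
  We have $k \geq 1$ because arguments increase along a fan. Let $(w_j)_{j \in \Z}$ be all the lifts to $P$ of
  $\pm(1,0)$, $\pm(1,1)$, $\pm(0,1)$, ordered by argument. Each $(w_j, w_{j+1})$ is a basis, and
  \[
    w_{j-1} + w_{j+1} = w_j, \qquad \mu w_j = w_{j+3k}.
  \]
  By \eqref{eq:fan}, it suffices to transform the fan $(v_i)$ into $(w_j)$ by blow-ups and contractions.

  The arguments of the $v_i$ are unbounded in both directions. So a given $w_j$ lies between some $v_i$ and $v_{i+1}$, and
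  $w_j = a v_i + b v_{i+1}$ with coprime integers $a, b \geq 0$. If $ab \neq 0$, blowing up $E_i \cap E_{i+1}$ replaces
  $(a,b)$ by $(a-b, b)$ or $(a, b-a)$. After finitely many blow-ups the fan therefore contains $w_1, \dots, w_{3k}$.
  Being $\mu$-invariant, it contains every $w_j$.

  Suppose that it also has vectors strictly between $w_j$ and $w_{j+1}$. The linear form $\ell$ with
  $\ell(w_j) = \ell(w_{j+1}) = 1$ is at least $2$ on these vectors. Let $v_i$ be the first of them at which $\ell$ is
  largest. Then
  \[
    0 < \ell(v_{i-1}) + \ell(v_{i+1}) < 2\,\ell(v_i),
  \]
  so $E_i^2 = -1$ by \eqref{eq:fan}. The cycle has more than $3k$ components, and contracting $E_i$ deletes the
  $\mu$-orbit of $v_i$, which is disjoint from the sequence $(w_j)$. We repeat this until only that sequence remains.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proof}

Let $f, g$ be loxodromic automorphisms without a common iterate. Replacing them by their squares, we may assume that they
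preserve the orientation. Suppose that $X_0 \not\simeq \G_m^2$. Then $N$ is finite by Proposition~\ref{prop:kernel}.

We claim that $\mu \in \langle \tau \rangle$. If not, the image of $\mu$ in $\PSL_2(\Z)$ is non-trivial. Its centraliser
there is cyclic, being a discrete subgroup of its centraliser in $\PSL_2(\R)$, which is isomorphic to $\R$ or $\R/\Z$. The
preimage of this cyclic group in $\Gamma$ is generated by the central element $\tau$ and one other element, so it is
abelian of rank at most $2$. It contains the three elements $\gamma_f$, $\gamma_g$ and $\mu$. Hence
\[
  \gamma_f^{\,a} = \gamma_g^{\,b} \mu^c
\]
for some integers $a,b,c$, not all zero. As $\mu$ has infinite order, $(a,b) \neq (0,0)$.

By Proposition~\ref{prop:equivariance} and the injectivity of $v$, the automorphisms $f^a$ and $g^b$ act in the same way
on $\cD$. So all the elements $g^{-bn} f^{an}$, $n \geq 0$, lie in the finite group $N$. Two of them coincide, which gives
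$f^{am} = g^{bm}$ for some $m \geq 1$. Since $f$ and $g$ have infinite order, both $a$ and $b$ are non-zero. This
contradicts the choice of $f$ and $g$, and proves the claim.

Proposition~\ref{prop:central} and Lemma~\ref{lem:delpezzo} now show that $X_0$ is a smooth cubic affine surface of Markov
type. Finally, lines on a smooth cubic are $(-1)$-curves, so by Lemma~\ref{lem:delpezzo} every such surface has only
constant units, whereas $\G_m^2$ has non-constant ones. The two cases are therefore exclusive and are distinguished as
stated. \qed

\begin{rmk}
  The complement of a nodal plane cubic has a loxodromic automorphism but an elementary automorphism group \cite{Abb25}.
  It has a cyclic completion with self-intersections $(4,-1,-2)$. The matrix underlying $\mu$ has trace $-7$, so here the
  monodromy is not central.
\end{rmk}

\section{Endomorphisms}\label{sec:endo}

Let $X_0$ be a smooth cubic affine surface of Markov type. Following \cite{CPS26}, a \emph{triangle completion} is a
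completion $X$ whose boundary is a cycle of three $(-1)$-curves $E_1, E_2, E_3$. By Lemma~\ref{lem:delpezzo} it is a
smooth cubic, and we can choose coordinates on $\PP^3$ with $E_i = \{t_0 = t_i = 0\}$. The functions $x_i = t_i/t_0$
generate $K[X_0]$. Each $x_i$ extends to the conic bundle $X \to \PP^1$ cut out by the planes through $E_i$, whose fibre
over $\infty$ is $\Delta_X - E_i$. The regular functions on the complement $U_i$ of this fibre are the polynomials in
$x_i$, so
\begin{equation}\label{eq:conic}
  \{ u \in K[X_0] : \ord_{E_i}(u) \geq 0 \} = K[x_i].
\end{equation}
The next lemma is a form of Markov's descent.

\begin{lemma}\label{lem:descent}
  For every valuation $\nu : K(X_0)^\times \to \Z$ that is trivial on $K$, there is a non-constant $u \in K[X_0]$ with
  $\nu(u) \geq 0$.
\end{lemma}

\begin{proof}
  For an effective divisor $D$ on a completion, let $\nu(D) \in \Z_{\geq 0}$ be the value of $\nu$ on a local equation of
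  $D$ at the centre of $\nu$. Choose a triangle completion $X$ minimising $\nu(\Delta_X)$.

  Suppose that the centre of $\nu$ is a node, say $E_1 \cap E_2$. Blow it up, with exceptional curve $E$, and contract
  $E_3$. This gives a triangle completion $X'$. The new centre lies on $E$, and near $E$ the pull-back of $\Delta_X$ is
  $\Delta_{X'} + E$. So $\nu(\Delta_{X'}) < \nu(\Delta_X)$, a contradiction. The centre therefore lies in some $U_i$, and
  we take $u = x_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  By the Lefschetz principle we may take $K = \C$. Let $f$ be a dominant endomorphism and $X$ a triangle completion. Apply
  Lemma~\ref{lem:descent} to $\nu = \ord_{E_i} \circ f^*$. By \eqref{eq:conic}, the resulting function $f^*u$ is a
  non-constant polynomial in $x_i$. So each $x_i$ is integral over $f^*K[X_0]$, and $f$ is finite.

  As in \cite{Abb25}, the relation $K_X + \Delta_X \sim 0$ forces $f$ to be \'etale. Let $\omega$ be a rational $2$-form
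  with divisor $-\Delta_X$. Forms with logarithmic poles at infinity pull back to such forms \cite[Chapter~11]{Iit82}, so
  $f^*\omega/\omega$ has no pole on $X$. It is thus a constant, which is non-zero in characteristic zero.

  Hence $f$ is a finite covering of $X_0(\C)$. The Euler characteristic of $X_0(\C)$ is $9 - 3 = 6$, so $6 = 6 \deg f$.
  Thus $\deg f = 1$ and $f$ is an automorphism.
\end{proof}

\end{document}
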